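\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setlist[enumerate]{font=\normalfont}
\usepackage[hidelinks]{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\RS}{\operatorname{RS}}
\newcommand{\Spec}{\operatorname{Sp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\res}{\mathord{\upharpoonright}}
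\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbb P}
\newcommand{\bB}{\mathbb B}
\newcommand{\Y}{\mathcal Y}
\title[Rigid spectra]{The characterization of rigid spectra is independent of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rigid spectrum of a first-order sentence is the class of uncountable cardinals in which it has a rigid model. In 1976 Shelah refuted a conjecture of Ehrenfeucht by showing, under a hypothesis on cardinal arithmetic, that the rigid spectra are exactly the $\Sigma^1_2$ spectra. We prove that this characterization is independent of $\ZFC$, and that the bounding number $\mathfrak b$ restricts where it can fail.

\medskip
\noindent\textbf{Theorem A.} \emph{In a ccc extension of $L$ with $\mathfrak b=2^{\aleph_0}=\aleph_{\omega+1}$, there is a $\Sigma^1_2$ spectrum that differs from every rigid spectrum at infinitely many of the cardinals $\aleph_n$.}

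\medskip
\noindent\textbf{Theorem B.} \emph{Every $\Sigma^1_2$ spectrum agrees with some rigid spectrum at all $\lambda\geq\mathfrak b$ such that $\cf([\nu]^{\aleph_0})\leq\lambda$ for every infinite $\nu<\lambda$.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In which cardinalities can a first-order sentence have a \emph{rigid} model, one whose only automorphism is the identity? The question goes back to Ehrenfeucht \cite{Ehr}. For a sentence $\psi$, let $\RS(\psi)$ be the class of uncountable cardinals in which $\psi$ has a rigid model. We call such a class a \emph{rigid spectrum}.

For familiar theories the answer tends to be simple. Peano arithmetic has rigid models of all infinite cardinalities, by work of Gaifman \cite{Gaifman}. Je\v r\'abek \cite{Jerabek} showed that Presburger arithmetic has them in exactly the infinite cardinalities up to $2^{\aleph_0}$. Ehrenfeucht conjectured that rigid spectra are always simple, and in particular that they are initial segments of the uncountable cardinals (see \cite[3.1]{Sh702}).\footnote{A positive result in this direction, for rigid $\aleph_\varepsilon$-saturated models of superstable theories with NDOP, is due to Shami and Shelah \cite{ShSh}.}

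One restriction is immediate. A $\Sigma^1_2$ sentence of pure second-order logic has the form $\exists\bar X\,\forall\bar Y\,\varphi$, with $\varphi$ first order. Its \emph{spectrum} $\Spec(\Phi)$ is the class of uncountable cardinals that satisfy it, viewed as pure sets. The statement that some model of $\psi$ has no nontrivial automorphism has this form, so every rigid spectrum is a $\Sigma^1_2$ spectrum. Shelah refuted Ehrenfeucht's conjecture by proving the converse under a hypothesis on cardinal arithmetic.

\begin{theorem}[Shelah \cite{Sh56}]\label{shelah}
Assume $\GCH$. Then the rigid spectra are exactly the $\Sigma^1_2$ spectra.\footnote{We quote the result under $\GCH$, which is more than Shelah needs. No proof below depends on \cite{Sh56}.}
\end{theorem}

To our knowledge it has remained open whether this answer to Ehrenfeucht's question is a theorem of $\ZFC$. We show that it is not.

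\begin{theoremA}
There are a $\Sigma^1_2$ sentence $\Phi$ and a ccc forcing extension of $L$ in which:
\begin{enumerate}[label=(\arabic*)]
\item For every first-order sentence $\psi$, infinitely many of the cardinals $\aleph_n$, $n<\omega$, belong to $\RS(\psi)\sd\Spec(\Phi)$.
\item $\mathfrak b=2^{\aleph_0}=\aleph_{\omega+1}$.
\end{enumerate}
\end{theoremA}

A large continuum does not by itself cause such a failure. Our second result contains Theorem~\ref{shelah}, and it also applies below the continuum. Here $\cf([\nu]^{\aleph_0})$ is the least size of a family of countable subsets of $\nu$ such that every countable subset of $\nu$ is contained in one of them.

\begin{theoremB}
For every $\Sigma^1_2$ sentence $\Phi$ there is a first-order sentence $\psi$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $\RS(\psi)\subseteq\Spec(\Phi)$.
\item If $\lambda\in\Spec(\Phi)$, $\mathfrak b\leq\lambda$, and $\cf([\nu]^{\aleph_0})\leq\lambda$ for all infinite $\nu<\lambda$, then $\lambda\in\RS(\psi)$.
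\end{enumerate}
\end{theoremB}

\begin{corollary}
If $\ZFC$ is consistent, then the statement that the rigid spectra are exactly the $\Sigma^1_2$ spectra is independent of $\ZFC$, and even of $\ZFC+2^{\aleph_0}=\aleph_{\omega+1}$.
\end{corollary}

\begin{proof}
The statement fails in the model of Theorem A. After adding $\aleph_{\omega+1}$ Cohen reals to $L$ we have $\mathfrak b=\aleph_1$ and $\cf([\nu]^{\aleph_0})\leq\nu^+$ for all infinite $\nu$, so there it holds by Theorem B.
\end{proof}

The covering hypothesis in Theorem B(2) holds in $\ZFC$ when $\lambda<\aleph_\omega$. Hence part (1) of Theorem A implies $\mathfrak b>\aleph_\omega$, and the value of the continuum in part (2) is the least possible.

The proof of Theorem A produces an increasing chain of models $W_t$, indexed by the constructible irrationals. Rigidity of structures of size at most $\aleph_\omega$ is preserved along the chain, so below $\aleph_\omega$ rigid spectra can only grow with $t$. Meanwhile, for a fixed enumeration $(q_n:n<\omega)$ of the rationals,
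\[
\Spec(\Phi)^{W_t}=\{\aleph_{n+1}:q_n>t\},
\]
which shrinks as $t$ grows. A given sentence $\psi$ can therefore match $\Phi$ in at most one of these uncountably many models.

To obtain the chain we must add automorphisms to $W_t$ whenever they appear in a later model, without adding the objects that make $\Phi$ fail there. These objects are uncountable sets subject to constraints, each of which ties together three forcing conditions. Three conditions in conflict become compatible if either of the first two is modified at a single point. We thus get three partial automorphisms $f_1,f_2,f_3$, and the modifications cancel in $f_1f_2^{-1}f_3$. For this reason conditions that describe only an automorphism can be amalgamated when the original conditions cannot.

The use of the Mal'tsev operation $xy^{-1}z$ to establish a chain condition originates in Tkachenko's theorem \cite{Tk} that $\sigma$-compact topological groups are ccc. The contrast between amalgamating two conditions and amalgamating three is a familiar theme in the theory of chain conditions (see \cite{Tod}). Building a chain of models by one iteration with restricted memory is in the tradition of the matrix iterations of Blass and Shelah \cite{BS}. For the ability of ccc forcing to create isomorphisms, see Baldwin, Laskowski and Shelah \cite{BLS}.

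The proof of Theorem B represents automorphisms as $\mathbb F_2$-valued measures on partial functions. The representation uses parity constraints on two-element fibres, as in the finite structures of Cai, F\"urer and Immerman \cite{CFI} and of Gurevich and Shelah \cite{GS}. An unbounded family then forces each measure to have compact support. This step is a relative of Specker's argument on homomorphisms of $\mathbb Z^\omega$, whose connection with cardinal characteristics was studied by Blass \cite{Blass}.

Here is a plan of the remaining sections.
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and records a normal form for $\Sigma^1_2$ sentences.
\item Section~\ref{sec:positive} proves Theorem B.
\item Section~\ref{sec:thin} introduces thin subsets of $\omega_1$ and the posets that add them.
\item Section~\ref{sec:iteration} constructs the models $W_t$ and transfers automorphisms down the chain.
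\item Section~\ref{sec:maltsev} shows that this transfer adds no unwanted thin sets, and proves Theorem A.
\item Section~\ref{sec:questions} lists two questions.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
For sets of ordinals, $u<v$ means that each member of $u$ is below each member of $v$. Symmetric difference is written $\sd$. Partial functions are identified with their graphs and are composed as relations. In forcing, $r'\leq r$ means that $r'$ is stronger than $r$. We replace function symbols by their graphs whenever convenient.

Recall that $\mathfrak b$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination. It is an uncountable regular cardinal.

\subsection{Two standard facts}

\begin{lemma}\label{unbounded}
There is $\mathcal H\subseteq\omega^\omega$ of size $\mathfrak b$ such that, for every infinite $J\subseteq\omega$ and every $g:J\to\omega$, some $h\in\mathcal H$ satisfies $h(i)\geq g(i)$ for infinitely many $i\in J$.
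\end{lemma}

\begin{proof}
Take an unbounded family of $\mathfrak b$ nondecreasing functions. If $g$ were a counterexample, the function $i\mapsto g(\min(J\setminus i))$ would eventually dominate each of them.
\end{proof}

Let $\mathcal A$ be a structure with universe $A$ and a distinguished $2k$-ary relation $R$. A \emph{solution} of $\mathcal A$ is a function $f:A\to A$ such that $R(x_1,\dots,x_k,f(x_1),\dots,f(x_k))$ holds for all $x_1,\dots,x_k\in A$.

\begin{lemma}\label{normal}
For every $\Sigma^1_2$ sentence $\Phi$ there is a first-order sentence $\chi$, with a distinguished relation symbol $R$ of even arity and with no finite models, such that an infinite set satisfies $\Phi$ if and only if it is the universe of a model of $\chi$ with no solution.
\end{lemma}

\begin{proof}
Write $\Phi$ as $\exists\bar X\,\forall\bar Y\,\varphi$. Take the vocabulary consisting of $\bar X$, a binary function and constants $0,1$. Let $\chi$ assert that the function is a bijection $A^2\to A$ and that $0\neq1$.

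Using characteristic functions and Skolem functions, put $\exists\bar Y\,\neg\varphi$ in the form $\exists g_1\cdots\exists g_l\,\forall\bar z\,\varphi'$ with $\varphi'$ quantifier-free. By adding universally quantified variables we may assume that the $g_i$ are applied only to variables. Use the pairing function to combine them into one unary function $f$, so that $g_i(\bar z)$ is the $i$th component of the value of $f$ at the code of $\bar z$. Introduce one more universally quantified variable for each code that occurs. The result has the form
\[
\exists f\,\forall x_1\cdots\forall x_k\ \varphi''(x_1,\dots,x_k,f(x_1),\dots,f(x_k)),
\]
where $\varphi''$ is a first-order formula of our vocabulary. Add $R$ to the vocabulary, and let $\chi$ also assert that $\varphi''$ defines $R$.
\end{proof}

\section{From solutions to automorphisms and back}\label{sec:positive}

In this section we prove Theorem B. Fix $\Phi$, and let $\chi$ and $R$ be given by Lemma~\ref{normal}.

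\subsection{The sentence}

\begin{definition}\label{def:psi}
The sentence $\psi$ asserts that the universe is partitioned into unary predicates $A,D,E$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $A$ carries a model $\mathcal A$ of $\chi$ and a linear order.
\item A ternary relation assigns to the elements of $A$ pairwise distinct partial functions from $A$ to $A$, called \emph{fragments}. The empty function is a fragment. If $p$ is a fragment, $v\in A\setminus\dom p$ and $a\in A$, then $p\cup\{(v,a)\}$ is a fragment.
\item Two binary relations assign to each $i\in A$ sets $F_i$ and $T_i$ of fragments. Any two distinct members of $T_i$ disagree at a common point of their domains.
\item $D$ is mapped two-to-one onto the set of fragments. Call a fragment $p$ \emph{forbidden} if $R(x_1,\dots,x_k,p(x_1),\dots,p(x_k))$ fails for some $x_1,\dots,x_k\in\dom p$. A unary predicate marks exactly one element of $D$ over each forbidden fragment, and nothing else.
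\item The \emph{blocks} are the sets $T_i$ and the sets
\[
S_{p,v}=\{p\}\cup\{p\cup\{(v,a)\}:a\in A\}\qquad(v\notin\dom p),
\]
where blocks with different indices count as different. Each element of $E$ is assigned a block and a \emph{section} over it, that is, one element of $D$ over each fragment in the block. Every block is assigned to some element. Distinct elements with the same block have distinct sections, and these sections differ on a set of the form $F_i$.
\item The sections that occur over $T_i$ are closed under changing the value at one fragment. Those that occur over $S_{p,v}$ are closed under changing the values at two distinct fragments.
\end{enumerate}
\end{definition}

These requirements can be written as one first-order sentence in a finite vocabulary. By (d) and (e), every model of $\psi$ has the same cardinality as its part $A$.

\begin{proof}[Proof of Theorem B(1)]
Consider a model of $\psi$, and suppose that $\mathcal A$ has a solution $f$. Fix $A$ pointwise, and interchange the two elements of $D$ over $p$ exactly when $p\subseteq f$. No such $p$ is forbidden. Each $T_i$ has at most one member contained in $f$, and each $S_{p,v}$ has either none or exactly two. By (e) and (f), our map extends to an automorphism of the model. It is nontrivial, since it moves the elements over the empty fragment. So in a rigid model of $\psi$ the structure $\mathcal A$ has no solution, and $A$ satisfies $\Phi$.
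\end{proof}

\subsection{Recovering a solution}

\begin{proof}[Proof of Theorem B(2)]
Let $\mathcal A$ be a model of $\chi$ with universe $\lambda$ and no solution. Fix the following objects:
\begin{itemize}
\item a family $\mathcal H$ as in Lemma~\ref{unbounded};
\item a family $\mathcal Z$ of at most $\lambda$ countably infinite subsets of $\lambda$, each with an enumeration $z=\{z_l:l<\omega\}$, such that every bounded countable subset of $\lambda$ is contained in a member of $\mathcal Z$;
\item for every $\delta\leq\lambda$ of cofinality $\omega$, a nondecreasing unbounded function $i_\delta:\delta\to\omega$.
\end{itemize}

We build a model of $\psi$ on top of $\mathcal A$. Give $\lambda$ its usual order. The fragments are all the finite partial functions from $\lambda$ to $\lambda$, and the $F_i$ list all finite sets of fragments. The $T_i$ list the sets
\[
T(v,z,\delta,h)=\bigl\{p: v\in\dom p,\ p(v)<\delta,\ \dom p=\{v\}\cup\{z_l:l\leq h(i_\delta(p(v)))\}\bigr\},
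\]
for $v<\lambda$, $z\in\mathcal Z$, $h\in\mathcal H$ and $\delta$ as above. There are at most $\lambda$ of these, since $\mathfrak b\leq\lambda$. Two members of such a set that agree at $v$ have the same domain, so (c) holds.

Let $D$ consist of the pairs $(p,e)$ with $p$ a fragment and $e\in\mathbb F_2$, and mark $(p,0)$ when $p$ is forbidden. Sections are now $\mathbb F_2$-valued functions. Over $T_i$ take those of finite support, and over $S_{p,v}$ take those whose support is finite and of even size. This gives a model of $\psi$ of cardinality $\lambda$.

An automorphism of this model fixes the well-ordered set $A$ pointwise. It therefore acts on $D$ by $(p,e)\mapsto(p,e+\mu(p))$ for some $\mathbb F_2$-valued function $\mu$, and it is determined by $\mu$. Considering the marked elements and the images of the zero sections, we find:
\begin{enumerate}[label=(\roman*)]
\item $\mu(p)=0$ if $p$ is forbidden.
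\item If $v\notin\dom p$, then $\mu(p)=\sum_{a<\lambda}\mu(p\cup\{(v,a)\})$, with only finitely many nonzero terms.
\item $\mu$ has finite support on each $T(v,z,\delta,h)$.
\end{enumerate}
By (ii), a fragment on which $\mu$ is $1$ extends to such a fragment with any prescribed larger finite domain. Suppose that $\mu(p_*)=1$ for some $p_*$. We shall find a solution of $\mathcal A$. This contradiction will show that the model is rigid.

Choose ordinals $N_0\leq N_1\leq\cdots$ with supremum $\lambda$, such that $\dom p_*\subseteq N_0$ and every countable subset of each $N_j$ is bounded in $\lambda$. If $\cf\lambda>\omega$ take $N_j=\lambda$, and otherwise take a cofinal sequence below $\lambda$. Call $p$ \emph{$j$-positive} if there is a fragment $p'\supseteq p$ with $\dom p'\subseteq N_j$ and $\mu(p')=1$. By (i), such a $p$ is not forbidden. We claim that for every $v\in N_j$ the set
\[
V_{j,v}=\{a<\lambda:\{(v,a)\}\text{ is $j$-positive}\}
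\]
is finite.

Otherwise take $a_0<a_1<\cdots$ in $V_{j,v}$, with supremum $\delta$. Passing to a subsequence, assume that the numbers $i_\delta(a_n)$ are distinct. Choose $p_n$ with $p_n(v)=a_n$, $\dom p_n\subseteq N_j$ and $\mu(p_n)=1$. Choose $z\in\mathcal Z$ containing all the sets $\dom p_n$. By Lemma~\ref{unbounded}, there is $h\in\mathcal H$ such that
\[
\dom p_n\subseteq\{z_l:l\leq h(i_\delta(a_n))\}
\]
for infinitely many $n$. Each of these $p_n$ extends to a member of $T(v,z,\delta,h)$ on which $\mu$ is $1$. The extensions take distinct values at $v$, contrary to (iii). This proves the claim.

Now let $g$ be a partial function on $N_j$ all of whose finite restrictions are $j$-positive. For finite $u\subseteq N_j$, consider the set of $f\in\prod_{v\in N_j}V_{j,v}$ such that $f\res u$ is $j$-positive and agrees with $g$ on $u\cap\dom g$. These sets are closed, are nonempty by (ii), and decrease as $u$ grows. By compactness, $g$ extends to a function on $N_j$ all of whose finite restrictions are $j$-positive, and hence also $(j+1)$-positive.

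Starting from $p_*$, apply this for $j=0,1,\dots$ in turn. The union of the resulting functions is defined on $\lambda$ and has no forbidden finite restriction. It is therefore a solution of $\mathcal A$.
\end{proof}

\section{Thin sets}\label{sec:thin}

From now on the ground model is $L$. Let $(x_a:a<\omega_1)$ enumerate $2^\omega$ in the order $<_L$. For a pair $e=\{a,b\}\in[\omega_1]^2$, let $\Delta(e)$ be the least $i$ with $x_a(i)\neq x_b(i)$. Partition $\omega_1$ into the uncountable sets
\[
X_n=\{\omega\cdot\beta+n:\beta<\omega_1\}\qquad(n<\omega).
\]

\subsection{A graph and its matchings}
The first lemma is a standard construction from the continuum hypothesis, of the kind used by Galvin \cite{Galvin}.

\begin{lemma}\label{graph}
There is a graph $K\subseteq[\omega_1]^2$ with the following property. Suppose that $a_\alpha\in u_\alpha\in[\omega_1]^{<\omega}$ for $\alpha<\omega_1$, and that $u_\alpha<u_\beta$ for $\alpha<\beta$. Then there are $\alpha<\beta$ such that $\{a_\alpha,a_\beta\}$ is an edge of $K$, and is the only edge joining $u_\alpha$ to $u_\beta$.
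\end{lemma}

\begin{proof}
A \emph{sample} is a countably infinite set of pairs $(u,a)$, with $a\in u\in[\omega_1]^{<\omega}$, whose first coordinates are pairwise disjoint. By recursion on $b<\omega_1$ we define the set $N_b\subseteq b$ of lower neighbours of $b$ and a countable family $\mathcal S_b$ of samples lying below $b$. For a sample $s$, write
\[
s^{b,0}=\{(u,a)\in s:u\cap N_b=\varnothing\},\qquad
s^{b,1}=\{(u,a)\in s:u\cap N_b=\{a\}\}.
\]
Let $\mathcal S_b$ consist of the samples in $L_b$ and the sets $s^{c,0},s^{c,1}$ for $c<b$ and $s\in\mathcal S_c$. Choose $N_b$ so that $s^{b,0}$ and $s^{b,1}$ are infinite for all $s\in\mathcal S_b$. This is possible because in $\omega$ steps we can reserve infinitely many sets $u$ for each of these countably many requirements, keeping all reserved sets pairwise disjoint.

Given $u_\alpha$ and $a_\alpha$, let $s=\{(u_\alpha,a_\alpha):\alpha<\omega\}$, and take $\beta\geq\omega$ with $s\in L_{\min u_\beta}$. Run through the elements $b$ of $u_\beta$ in increasing order, starting with the sample $s$. At $b$ the current sample $s'$ belongs to $\mathcal S_b$. Replace it by $(s')^{b,1}$ if $b=a_\beta$, and by $(s')^{b,0}$ otherwise. Any member $(u_\alpha,a_\alpha)$ of the final sample is as required.
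\end{proof}

A \emph{shrinking matching} is a set $m$ of pairwise disjoint edges of $K$ such that $\{e\in m:\Delta(e)\leq d\}$ is finite for every $d<\omega$. Every such set is countable.

\begin{lemma}\label{matchings}
There are shrinking matchings $m_\gamma\subseteq[\gamma]^2$, for $\gamma<\omega_1$, such that every infinite shrinking matching has infinite intersection with $m_\gamma$ for all sufficiently large $\gamma$.
\end{lemma}

\begin{proof}
List the infinite shrinking matchings that belong to $L_\gamma$ in an $\omega$-sequence, each infinitely often. From the $i$th term choose an edge $e$ with $\Delta(e)\geq i$ that is disjoint from the edges chosen earlier. Let $m_\gamma$ be the set of chosen edges. If there is nothing to list, put $m_\gamma=\varnothing$.
\end{proof}

In both lemmas we always make the $<_L$-least choice. The sequence $(m_\gamma:\gamma<\omega_1)$ is then definable over $L_{\omega_1}$ without parameters. The next definition refers to this fixed sequence, also when it is applied in an extension of $L$.

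\begin{definition}
A set $Y\subseteq\omega_1$ is \emph{thin} if $m_\gamma\cap[Y]^2$ is finite for all $\gamma<\omega_1$.
\end{definition}

\subsection{Adding an uncountable thin set}
Let $\Y_n$ be the set of finite subsets of $X_n$. Give it the coarsest topology in which all the maps $Y\mapsto Y\cap\{a\}$ and $Y\mapsto m_\gamma\cap[Y]^2$ are locally constant. A neighbourhood base at $y\in\Y_n$ consists of the sets
\[
U(y,v)=\{Y\in\Y_n:Y\cap v=y\text{ and }m_\delta\cap[Y]^2=m_\delta\cap[y]^2\text{ for all }\delta\in v\},
\]
where $y\subseteq v\in[\omega_1]^{<\omega}$. Let $\bP_n$ be the poset of nonempty open subsets of $\Y_n$, ordered by inclusion.

Let $\Gamma$ be the group of finite subsets of $\omega_1$ under $\sd$. An element $\pi\in\Gamma$ acts on $\Y_n$ by $Y\mapsto Y\sd(\pi\cap X_n)$.

\begin{lemma}\label{switch}
\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ acts on $\Y_n$ by homeomorphisms, and hence on $\bP_n$ by automorphisms.
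\item $\bP_n$ adds a thin subset of $X_n$ that is unbounded in $\omega_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A point $a$ lies on at most one edge $e$ of $m_\gamma$. So $m_\gamma\cap[Y\sd\{a\}]^2$ is determined by $m_\gamma\cap[Y]^2$ together with $Y\cap e$, if $e$ exists. It follows that the involution $Y\mapsto Y\sd\{a\}$ is continuous.

(b) Let $Y_*$ be the set of $a\in X_n$ for which $\{Y:a\in Y\}$ is in the generic filter. The conditions $U(y,v)$ with $\gamma\in v$ are dense, and each forces $m_\gamma\cap[Y_*]^2\subseteq[y]^2$. So $Y_*$ is thin. If $a\in X_n$ is above $v$, then $y\cup\{a\}\in U(y,v)$, because $m_\delta\subseteq[\delta]^2$. So $Y_*$ is unbounded.
\end{proof}

\subsection{Frames}
We now identify the only obstruction to amalgamating three suitably chosen conditions. Fix a strictly increasing sequence $(a_\alpha:\alpha<\omega_1)$ of countable ordinals.

\begin{definition}
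\begin{enumerate}[label=(\alph*)]
\item A \emph{frame} is a sequence $(u_\alpha:\alpha\in I)$ of finite subsets of $\omega_1$, where $I\subseteq\omega_1$ is uncountable, $a_\alpha\in u_\alpha$, and $u_\alpha<u_\beta$ for $\alpha<\beta$.
\item A triple $\alpha<\beta<\gamma$ from $I$ is \emph{good} if no edge of $K$ joins $u_\alpha$ to $u_\beta$, except possibly $\{a_\alpha,a_\beta\}$.
\item A \emph{refinement} is a frame $(u'_\alpha:\alpha\in I')$ with $I'\subseteq I$ and $u_\alpha\subseteq u'_\alpha$ for $\alpha\in I'$.
\end{enumerate}
\end{definition}

A good triple of a refinement is good for the original frame. Thus whatever has been arranged for all good triples remains true after further refinement.

\begin{lemma}\label{frames}
Suppose we are given a frame with index set $I$, a number $k<\omega$, and points $y_\alpha\in U_\alpha\in\bP_k$ for $\alpha\in I$. There is a refinement on which the following hold.
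\begin{enumerate}[label=(\alph*)]
\item For distinct indices $\alpha,\beta$ we have $a_\alpha\notin y_\beta$ and $y_\alpha\cup y_\beta\in U_\alpha\cap U_\beta$.
\item Let $\alpha<\beta<\gamma$ be good, let $i\in\{\alpha,\beta,\gamma\}$, and let $y_i\subseteq Y\subseteq y_\alpha\cup y_\beta\cup y_\gamma$. Then $Y\in U_i$, except possibly when $i=\gamma$ and $\{a_\alpha,a_\beta\}\subseteq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finite $v_\alpha\supseteq y_\alpha\cup u_\alpha$ with $U(y_\alpha,v_\alpha)\subseteq U_\alpha$. Shrinking $I$, fix $d$ such that $\Delta(e)\leq d$ for all $\alpha\in I$ and $e\in[v_\alpha]^2$. Let $v_\alpha^+$ be the union of $v_\alpha$ with all those edges $e\in\bigcup_{\delta\in v_\alpha}m_\delta$ that either meet $v_\alpha$ or satisfy $\Delta(e)\leq d$. This is a finite set.

Shrink $I$ again so that:
\begin{itemize}
\item the sets $v_\alpha^+$ form a $\Delta$-system with root $\rho$;
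\item $\rho<v_\alpha^+\setminus\rho<v_\beta^+\setminus\rho$ for $\alpha<\beta$;
\item $y_\alpha\cap\rho$ does not depend on $\alpha$, and $u_\alpha\cap\rho=\varnothing$.
\end{itemize}
The refinement is given by $u'_\alpha=v_\alpha\setminus\rho$. Clearly $a_\alpha\notin y_\beta$ for $\alpha\neq\beta$.

Consider two or three indices, and let $i$ be one of them. Let $Y$ contain $y_i$ and be contained in the union of the corresponding sets $y_j$. Then $Y\cap v_i^+=y_i$. If $Y\notin U(y_i,v_i)$, there must therefore be $\delta\in v_i$ and $e\in m_\delta$ with $e\subseteq Y$ and $e\not\subseteq v_i^+$. By the definition of $v_i^+$, the edge $e$ is disjoint from $v_i$ and satisfies $\Delta(e)>d$.

Since $Y\cap\rho\subseteq v_i$, the edge $e$ avoids $\rho$. Since $\Delta(e)>d$, it is contained in no single $v_j$. So there are three indices, and $e$ joins $u'_j$ to $u'_l$, where $j,l$ are the two indices other than $i$. This proves (a). As $e\subseteq\delta\in v_i$, the index $i$ is the largest of the three. For a good triple $\alpha<\beta<\gamma$ it follows that $i=\gamma$ and $e=\{a_\alpha,a_\beta\}$. This proves (b).
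\end{proof}

\begin{corollary}\label{triples}
Suppose that all $a_\alpha$ belong to $X_n$. Let a frame and conditions $U_\alpha\in\bP_k$ be given.
\begin{enumerate}[label=(\alph*)]
\item If $k\neq n$, there is a refinement such that $U_\alpha\cap U_\beta\cap U_\gamma\neq\varnothing$ for all good triples.
\item Let $k=n$. Suppose that for each $\alpha$, either $a_\alpha$ belongs to every member of $U_\alpha$ and $\pi_\alpha=\{a_\alpha\}$, or it belongs to none and $\pi_\alpha=\varnothing$. Then there is a refinement such that, for all good triples, the three sets
\[
U_\alpha\cap\pi_\beta U_\beta\cap U_\gamma,\qquad
\pi_\alpha U_\alpha\cap\pi_\beta U_\beta\cap U_\gamma,\qquad
\pi_\alpha U_\alpha\cap U_\beta\cap U_\gamma
\]
are nonempty.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $y_\alpha\in U_\alpha$, apply Lemma~\ref{frames}, and put $Y=y_\alpha\cup y_\beta\cup y_\gamma$. In (a) we have $a_\alpha\notin Y$, so $Y$ lies in the intersection. In (b) we have $Y\sd\pi_\alpha=Y\setminus\{a_\alpha\}$ and $Y\sd\pi_\beta=Y\setminus\{a_\beta\}$. Lemma~\ref{frames}(b) now shows that the three sets contain $Y\sd\pi_\beta$, $Y\sd\pi_\alpha\sd\pi_\beta$ and $Y\sd\pi_\alpha$, respectively.
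\end{proof}

\section{A chain of models: construction, amalgamation and transfer}\label{sec:iteration}

We continue to work in $L$. Put $\kappa=\aleph_\omega$ and $\theta=\aleph_{\omega+1}$, and enumerate $\mathbb Q$ without repetitions as $(q_n:n<\omega)$. For $t\in\mathbb R\cup\{-\infty\}$ and $\pi\in\Gamma$, put
\[
\pi_t=\pi\cap\bigcup\{X_n:q_n\leq t\},\qquad \Gamma_t=\{\pi\in\Gamma:\pi_t=\pi\}.
\]
Let $\Omega=\kappa\times\Gamma$, and let $\tau_\pi$ be the involution $(x,\sigma)\mapsto(x,\sigma\sd\pi)$ of $\Omega$.

\subsection{The iteration}
We define posets $\bS_\xi$ for $\xi\leq\theta$. Every coordinate $\eta<\theta$ has a real \emph{level} $\ell(\eta)$. A coordinate $n<\omega$ has level $q_n$ and forces with $\bP_n$. A coordinate $\eta\geq\omega$ is given an irrational level and an $\bS_\eta$-name $\dot g_\eta$ that is forced to be a permutation of $\kappa$. These choices are specified in Subsection~\ref{subsec:transfer}, and nothing before that subsection depends on them.

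A \emph{precondition} is a finite partial function $r$ on $\theta$ whose values at coordinates $n<\omega$ are open subsets of $\Y_n$, and whose other values are finite subsets of $\Omega^2$. We use the following notation for preconditions.
\begin{itemize}
\item $r'\leq r$ means that $\dom r\subseteq\dom r'$, that $r'(n)\subseteq r(n)$ for finite $n\in\dom r$, and that $r'(\eta)\supseteq r(\eta)$ for infinite $\eta\in\dom r$.
\item $r\wedge r'$ is the greatest lower bound. Its domain is $\dom r\cup\dom r'$. On common coordinates we take intersections below $\omega$ and unions elsewhere.
\item $r\res\eta$ is the restriction of $r$ to coordinates below $\eta$. The restrictions to coordinates of level at most $t$, and of level less than $t$, are $r|_t$ and $r|_{<t}$.
\item For $\pi\in\Gamma$, the precondition $\pi r$ has the same domain as $r$, and
\[
(\pi r)(n)=\pi(r(n)),\qquad
(\pi r)(\eta)=\tau_{\pi_{\ell(\eta)}}\circ r(\eta)\circ\tau_{\pi_{\ell(\eta)}}\quad(\eta\geq\omega).
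\]
\end{itemize}
The last clause defines an order-preserving action of $\Gamma$ that commutes with all restrictions. On coordinates of level at most $t$, the elements $\pi$ and $\pi_t$ act in the same way.

\begin{definition}\label{def:iteration}
Suppose that $\eta\geq\omega$ and that $\bS_\eta$ has been defined and is invariant under $\Gamma$. Put $t=\ell(\eta)$.
\begin{enumerate}[label=(\alph*)]
\item For $c\in\bS_\eta$, let $f_c$ be the partial injection of $\Omega$ consisting of the pairs $((x,\sigma),(y,\sigma))$ such that
\[
\sigma_tc\Vdash_{\bS_\eta}\dot g_\eta(x)=y.
\]
The coordinate $\eta$ will always be clear from the context.
\item A \emph{word at $\eta$ over} $b\in\bS_\eta$ is a finite sequence $w=((c_j,\varepsilon_j):1\leq j\leq m)$ with $c_j\in\bS_\eta$, $\varepsilon_j=\pm1$ and $b\leq c_j|_t$. We call the $c_j$ its \emph{letters}, and put
\[
f_w=f_{c_1}^{\varepsilon_1}\circ\cdots\circ f_{c_m}^{\varepsilon_m}.
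\]
The word \emph{certifies} each finite subset of $f_w$.
\end{enumerate}
For $\xi\leq\theta$, the poset $\bS_\xi$ consists of the preconditions $r$ with $\dom r\subseteq\xi$ such that:
\begin{itemize}
\item $r(n)\neq\varnothing$ for every finite $n\in\dom r$;
\item for every infinite $\eta\in\dom r$, we have $r\res\eta\in\bS_\eta$, and some word at $\eta$ over $r\res\eta$ certifies $r(\eta)$.
\end{itemize}
The members of $\bS_\theta$ are called \emph{conditions}.
\end{definition}

Thus coordinate $\eta$ adds a generic limit of products of copies of $\dot g_\eta$ and its inverse. The copies share the generic information of level at most $t$ and are otherwise independent.

The factor $\Gamma$ in $\Omega$ serves to keep the posets invariant, as the recursion requires. Indeed, with $t=\ell(\eta)$, the definition gives
\[
f_{\pi_tc}=\tau_{\pi_t}\circ f_c\circ\tau_{\pi_t}.
\]
Moreover, $b\leq c|_t$ implies $\pi b\leq(\pi_tc)|_t$. Consequently:
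\begin{equation}\label{eq:action}
\begin{gathered}
\text{if }((c_j,\varepsilon_j))_j\text{ certifies }r(\eta)\text{ over }r\res\eta,\\
\text{then }((\pi_tc_j,\varepsilon_j))_j\text{ certifies }(\pi r)(\eta)\text{ over }(\pi r)\res\eta.
\end{gathered}
\end{equation}
By induction, $\Gamma$ acts on every $\bS_\xi$ by automorphisms. Note also that strengthening the letters of a word $w$ can only enlarge $f_w$.

\begin{lemma}\label{basic}
\begin{enumerate}[label=(\alph*)]
\item Let $r$ be a precondition. Suppose that for every $\eta\in\dom r$ there is a condition $r'$ with $r'(\eta)=r(\eta)$ and $r\res\eta\leq(r'\res\eta)|_{\ell(\eta)}$. Then $r$ is a condition.
\item If $r$ is a condition, so are $r\res\eta$, $r|_t$ and $r|_{<t}$. If a condition $b$ strengthens one of these restrictions and uses only coordinates of the corresponding kind, then $b\wedge r$ is a condition.
\item Let $w$ be a word at $\eta$ over $b$, and let $Z\subseteq\Omega$ be finite. We can strengthen the letters of $w$, and strengthen $b$ within $\bS_\eta$ at levels at most $\ell(\eta)$, to obtain a word $w'$ over $b'$ with $Z\subseteq\dom f_{w'}\cap\ran f_{w'}$.
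\end{enumerate}
\end{lemma}

\begin{proof}
(a) Argue by induction along $\dom r$. Every word at $\eta$ over $r'\res\eta$ is also a word over $r\res\eta$.

(b) Apply (a), taking $r'$ to be $r$ or $b$.

(c) Put $t=\ell(\eta)$. It is enough to put one given point $(x,\sigma)$ into the domain of $f_c^{\varepsilon}$, for one letter $c$ and either sign $\varepsilon$. We can then follow each point of $Z$ through the word in both directions.

First replace $c$ by $c\wedge b|_t$, which is a condition by (b). Strengthen $\sigma_tc$ to decide $\dot g_\eta^{\,\varepsilon}(x)$, and apply $\sigma_t$ to the result. This gives $c'\leq c$ with $(x,\sigma)\in\dom f_{c'}^{\varepsilon}$. Finally replace $b$ by $b\wedge c'|_t$, again using (b).
\end{proof}

By (a), we may add or shrink the value of a condition at any finite coordinate, provided that the value stays nonempty. By (b), each $\bS_\xi$ is a complete suborder of $\bS_\theta$. So is
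\[
\bS_\xi^t=\{r\in\bS_\xi:r=r|_t\}.
\]

\subsection{Skeletons and amalgamation}
To compare conditions we unfold their certifying words, retaining only signs and open sets.

\begin{definition}
A \emph{$t$-skeleton} of a condition $r$ is a finite function $\Sigma$ obtained by the following recursion. Its arguments are finite sequences of ordinals, called \emph{addresses}.
\begin{enumerate}[label=(\alph*)]
\item For each finite $n\in\dom r$ with $q_n>t$, put $\Sigma\langle n\rangle=r(n)$.
\item For each infinite $\eta\in\dom r$ with $\ell(\eta)>t$, choose a word $((c_j,\varepsilon_j))_j$ over $r\res\eta$ that certifies $r(\eta)$. Choose an $\ell(\eta)$-skeleton $\Sigma_j$ of each letter $c_j\in\bS_\eta$. Put $\Sigma\langle\eta\rangle=(\varepsilon_j)_j$ and $\Sigma(\langle\eta,j\rangle^\frown s)=\Sigma_j(s)$ for $s\in\dom\Sigma_j$.
\end{enumerate}
Finitely many skeletons are \emph{compatible} if, at every address, those that are defined there have either equal sequences of signs or open sets with a common point.
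\end{definition}

Every open set in a $t$-skeleton belongs to $\bP_k$ for some $k$ with $q_k>t$, and $k$ is the last entry of its address.

\begin{lemma}\label{invariance}
If $\pi\in\Gamma_t$, then every $t$-skeleton of $r\in\bS_\xi$ is also a $t$-skeleton of $\pi r$.
\end{lemma}

\begin{proof}
Use induction on $\xi$, for all $t$ simultaneously. The element $\pi$ acts trivially at finite coordinates of level above $t$. Let $\eta$ be an infinite coordinate of level above $t$. Then $\pi\in\Gamma_{\ell(\eta)}$. By \eqref{eq:action} we may use the word $((\pi c_j,\varepsilon_j))_j$ for $\pi r$. By induction, $\Sigma_j$ is an $\ell(\eta)$-skeleton of $\pi c_j$.
\end{proof}

\begin{lemma}[Amalgamation]\label{amalgamation}
Suppose that $r_1,\dots,r_k\in\bS_\xi$ have compatible $t$-skeletons, and that $b\in\bS_\xi^t$ satisfies $b\leq r_i|_t$ for all $i$. Then $r=b\wedge r_1\wedge\cdots\wedge r_k$ is a condition, and $r|_t=b$.
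\end{lemma}

\begin{proof}
The equality is clear. For the rest, use induction on $\xi$, for all $t$ and $k$ simultaneously. At finite coordinates the values of $r$ are nonempty, by the choice of $b$ and by compatibility. Let $\eta\in\dom r$ be infinite. By induction, $r\res\eta$ is a condition. If $\ell(\eta)\leq t$, then $r(\eta)=b(\eta)$, and a certifying word over $b\res\eta$ is also a word over $r\res\eta$.

Suppose that $t'=\ell(\eta)>t$, and let $J=\{i:\eta\in\dom r_i\}$. For $i\in J$, let $((c_{ij},\varepsilon_j))_j$ be the word used in the skeleton of $r_i$. These words have the same length and the same signs. For each $j$, the conditions $c_{ij}$ have compatible $t'$-skeletons. Also $b'=(r\res\eta)|_{t'}$ strengthens every $c_{ij}|_{t'}$. By induction,
\[
c_j=b'\wedge\bigwedge_{i\in J}c_{ij}
\]
belongs to $\bS_\eta$ and satisfies $c_j|_{t'}=b'$. So $w=((c_j,\varepsilon_j))_j$ is a word over $r\res\eta$. The map $f_w$ contains $r_i(\eta)$ for every $i\in J$, and hence contains $r(\eta)$.
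\end{proof}

\begin{corollary}\label{ccc}
Every $\bS_\xi$ is ccc.
\end{corollary}

\begin{proof}
Given $\aleph_1$ conditions, choose a $(-\infty)$-skeleton for each. Pass to an uncountable subfamily in which the domains of the skeletons form a $\Delta$-system and the signs agree on the root. Apply Lemma~\ref{frames}(a), with any frame on this subfamily, at each address of the root that carries an open set. Any two of the remaining skeletons are compatible. Now apply Lemma~\ref{amalgamation} with $b=\varnothing$.
\end{proof}

\subsection{Transfer of automorphisms}\label{subsec:transfer}
For $\xi<\theta$ the poset $\bS_\xi$ is ccc and has size at most $\kappa$. There are therefore at most $2^\kappa=\theta$ nice $\bS_\xi$-names for subsets of $\kappa^2$. By the usual bookkeeping we choose the levels and names so that the following holds. Whenever $t$ is irrational, $\xi<\theta$, and $\dot g$ is a nice $\bS_\xi$-name forced to be a permutation of $\kappa$, we have
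\[
(\ell(\eta),\dot g_\eta)=(t,\dot g)\quad\text{for unboundedly many }\eta<\theta.
\]

Let $G$ be $\bS_\theta$-generic over $L$. Put $W=L[G]$, and for each irrational $t\in L$ put
\[
W_t=L[G\cap\bS^t_\theta].
\]
These are ccc extensions of $L$, and $W_t\subseteq W_{t'}\subseteq W$ for $t<t'$.

\begin{theorem}[Transfer]\label{transfer}
Let $\mathcal M\in W_t$ be a structure of cardinality at most $\kappa$ in a countable vocabulary. If $\mathcal M$ is rigid in $W_t$, then it is rigid in $W$.
\end{theorem}

\begin{proof}
We may assume that $\mathcal M$ is relational and that its universe is a cardinal $\lambda\leq\kappa$. Suppose that $g\in W$ is an automorphism of $\mathcal M$ with $g(x_0)=y_0\neq x_0$. Extend $g$ to $\kappa$ by the identity.

By the chain condition and the regularity of $\theta$, for some $\xi<\theta$ there are an $\bS^t_\xi$-name $\dot{\mathcal M}$ for $\mathcal M$ and a nice $\bS_\xi$-name $\dot g$ for $g$. Replacing $\dot g$ by the identity where necessary, we may assume that every condition forces $\dot g$ to be a permutation of $\kappa$ whose restriction to $\lambda$ is an automorphism of $\dot{\mathcal M}$. Choose $c_0\in G\cap\bS_\xi$ forcing $\dot g(x_0)=y_0$.

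Given $r\leq c_0$, choose $\eta>\xi$ above $\dom r$ with $(\ell(\eta),\dot g_\eta)=(t,\dot g)$. The one-letter word $((c_0,1))$ is a word over $r$, and it certifies $\{((x_0,\varnothing),(y_0,\varnothing))\}$. By density, there is such an $\eta$ for which
\[
h=\{(x,y):((x,\varnothing),(y,\varnothing))\in r(\eta)\text{ for some }r\in G\}
\]
contains $(x_0,y_0)$. Since $\ell(\eta)=t$, we have $h\in W_t$. Every $r(\eta)$ is a partial injection that preserves second coordinates. By Lemma~\ref{basic}(a),(c) and genericity, $h$ is a permutation of $\kappa$.

Each finite part of $h$ is contained in a composition of maps
\[
g_c=\{(x,y):c\Vdash\dot g(x)=y\}
\]
and their inverses, where $c\in\bS_\eta$ and $c|_t\in G$. Each such $g_c$ preserves $\lambda$ and its complement. It also preserves the relations of $\mathcal M$ and their negations. For otherwise some $b\in G\cap\bS^t_\eta$ with $b\leq c|_t$ would force that a particular tuple and its image under $g_c$ differ on a relation of $\dot{\mathcal M}$. The condition $b\wedge c$ would then force that $\dot g\res\lambda$ is not an automorphism.

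Hence $h\res\lambda$ is a nontrivial automorphism of $\mathcal M$ that belongs to $W_t$.
\end{proof}

\section{Mal'tsev meets Knaster}\label{sec:maltsev}

It remains to show that the automorphisms added at levels below $q_n$ do not produce an uncountable thin subset of $X_n$.

\subsection{Amalgamating three conditions}
Fix $n<\omega$, put $q=q_n$, and fix a strictly increasing sequence $(a_\alpha:\alpha<\omega_1)$ in $X_n$. Frames refer to this sequence. Put
\[
\bB_\xi=\{r\in\bS_\xi:r=r|_{<q}\}.
\]
A sequence of conditions $r_\alpha$ is \emph{coherent} on a frame if $r_\alpha\wedge r_\beta\wedge r_\gamma$ is a condition for every good triple.

\begin{lemma}\label{skeleton-triples}
Given a frame and a $q$-skeleton $\Sigma_\alpha$ for each of its indices, there is a refinement such that $\Sigma_\alpha,\Sigma_\beta,\Sigma_\gamma$ are compatible for every good triple.
\end{lemma}

\begin{proof}
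Make the domains of the skeletons a $\Delta$-system, with the signs constant on the root. Every other address of the root carries members of a fixed $\bP_k$ with $q_k>q$, so $k\neq n$. Apply Corollary~\ref{triples}(a) at each of these addresses.
\end{proof}

\begin{theorem}\label{coherence}
Let $\xi\leq\theta$. Given a frame and a condition $r_\alpha\in\bB_\xi$ for each of its indices, there are a refinement and conditions $r_\alpha^+\leq r_\alpha$ in $\bB_\xi$ that are coherent on it.
\end{theorem}

\begin{proof}
We use induction on $\xi$. Arrange that the domains of the $r_\alpha$ form a $\Delta$-system. If the root is empty, the sequence is already coherent by Lemma~\ref{basic}(a). Otherwise let $\eta<\xi$ be the largest member of the root. It suffices to find coherent $r'_\alpha\leq r_\alpha\res(\eta+1)$ in $\bB_{\eta+1}$. Indeed, the conditions $r'_\alpha\wedge r_\alpha$ are then coherent by Lemma~\ref{basic}(a), since their domains are pairwise disjoint above $\eta$.

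So assume that $\eta=\max\dom r_\alpha$ for all $\alpha$, and write
\[
b_\alpha=r_\alpha\res\eta,\qquad s_\alpha=r_\alpha(\eta),\qquad t=\ell(\eta)<q.
\]
If $\eta$ is finite, then $\eta\neq n$. In that case we apply the induction hypothesis to the $b_\alpha$ and Corollary~\ref{triples}(a) to the $s_\alpha$.

Suppose that $\eta$ is infinite. Choose words
\[
w_\alpha=((c_{\alpha j},\varepsilon_j):1\leq j\leq m)
\]
over $b_\alpha$ certifying $s_\alpha$. After refinement, the length and the signs do not depend on $\alpha$. Below we repeatedly strengthen the $c_{\alpha j}$ and the $b_\alpha$, and refine the frame, without changing notation.

\medskip
\noindent\emph{Step 1: the modified words.}
Strengthen each $c_{\alpha j}$ at coordinate $n$ so that $a_\alpha$ belongs either to every member of $c_{\alpha j}(n)$ or to none. Put $\pi_{\alpha j}=\{a_\alpha\}$ in the first case and $\pi_{\alpha j}=\varnothing$ in the second. Throughout the proof we write
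\[
\tilde c_{\alpha j}=\pi_{\alpha j}c_{\alpha j},\qquad
\tilde w_\alpha=((\tilde c_{\alpha j},\varepsilon_j):1\leq j\leq m).
\]
Coordinate $n$ has level $q>t$, and $\pi_{\alpha j}$ acts trivially at levels below $q$. So both $w_\alpha$ and $\tilde w_\alpha$ are words over $b_\alpha$. Apply Lemma~\ref{basic}(c) to $\tilde w_\alpha$, and carry the strengthened letters back by the involutions $\pi_{\alpha j}$. We obtain
\begin{equation}\label{eq:total}
s_\alpha\subseteq f_{w_\alpha},\qquad
\dom s_\alpha\subseteq\dom f_{\tilde w_\alpha},\qquad
\ran s_\alpha\subseteq\ran f_{\tilde w_\alpha}.
\end{equation}
The condition $b_\alpha$ has changed only at levels at most $t$, so it still belongs to $\bB_\eta$. Further strengthening of the letters preserves \eqref{eq:total}.

\medskip
\noindent\emph{Step 2: levels below $q$.}
For $j=1,\dots,m$ in turn, do the following. Replace $c_{\alpha j}$ by $c_{\alpha j}\wedge b_\alpha|_t$. Apply the induction hypothesis to the conditions $c_{\alpha j}|_{<q}\in\bB_\eta$, obtaining coherent strengthenings $d_{\alpha j}\in\bB_\eta$. Then replace $c_{\alpha j}$ by $c_{\alpha j}\wedge d_{\alpha j}$, and $b_\alpha$ by $b_\alpha\wedge d_{\alpha j}|_t$. All these meets are conditions by Lemma~\ref{basic}(b). Finally, apply the induction hypothesis to the $b_\alpha$.

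Now the $b_\alpha$ are coherent, and $w_\alpha$ and $\tilde w_\alpha$ are still words over $b_\alpha$. For each $j$, the conditions
\[
d_{\alpha j}=c_{\alpha j}|_{<q}=\tilde c_{\alpha j}|_{<q}
\]
are coherent.

\medskip
\noindent\emph{Step 3: level $q$ and above.}
Choose a $q$-skeleton $\Sigma_{\alpha j}$ of $c_{\alpha j}$. Since $\pi_{\alpha j}\in\Gamma_q$, Lemma~\ref{invariance} shows that it is also a $q$-skeleton of $\tilde c_{\alpha j}$. For each $j$, refine the frame by applying Lemma~\ref{skeleton-triples} to the $\Sigma_{\alpha j}$ and Corollary~\ref{triples}(b) to the open sets $c_{\alpha j}(n)$.

Let $\alpha<\beta<\gamma$ be a good triple of the resulting frame, and put
\[
c^1_j=c_{\alpha j}\wedge\tilde c_{\beta j}\wedge c_{\gamma j},\qquad
c^2_j=\tilde c_{\alpha j}\wedge\tilde c_{\beta j}\wedge c_{\gamma j},\qquad
c^3_j=\tilde c_{\alpha j}\wedge c_{\beta j}\wedge c_{\gamma j}.
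\]
We claim that each $c^i_j$ is a condition. Its restriction to levels below $q$ is the condition $d_{\alpha j}\wedge d_{\beta j}\wedge d_{\gamma j}$. The only coordinate of level $q$ is $n$, and $c^i_j(n)$ is nonempty by Corollary~\ref{triples}(b). Thus $c^i_j|_q$ is a condition. The three conditions whose meet is $c^i_j$ have compatible $q$-skeletons. So Lemma~\ref{amalgamation}, applied with $c^i_j|_q$ in the role of $b$, proves the claim.

\medskip
\noindent\emph{Step 4: cancellation.}
Let $b$ be the condition $b_\alpha\wedge b_\beta\wedge b_\gamma$. For $i=1,2,3$, the sequence $w^i=((c^i_j,\varepsilon_j))_j$ is a word at $\eta$ over $b$. Writing $f_i=f_{w^i}$, we have
\[
f_1\supseteq s_\alpha\cup f_{\tilde w_\beta}\cup s_\gamma,\qquad
f_2\supseteq f_{\tilde w_\alpha}\cup f_{\tilde w_\beta}\cup s_\gamma,\qquad
f_3\supseteq f_{\tilde w_\alpha}\cup s_\beta\cup s_\gamma.
\]
By \eqref{eq:total}, the partial injection $f_1\circ f_2^{-1}\circ f_3$ therefore contains each of
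\[
s_\alpha\circ f_{\tilde w_\alpha}^{-1}\circ f_{\tilde w_\alpha}=s_\alpha,\qquad
f_{\tilde w_\beta}\circ f_{\tilde w_\beta}^{-1}\circ s_\beta=s_\beta,\qquad
s_\gamma\circ s_\gamma^{-1}\circ s_\gamma=s_\gamma.
\]
But $f_1\circ f_2^{-1}\circ f_3=f_w$ for a word $w$ over $b$. To form $w$, concatenate $w^1$, the reverse of $w^2$ with its signs changed, and $w^3$. This word certifies $s_\alpha\cup s_\beta\cup s_\gamma$. Hence the conditions $r_\alpha^+=b_\alpha\cup\{(\eta,s_\alpha)\}$ are coherent.
\end{proof}

\begin{proposition}\label{thin-levels}
In $W_t$, the set $X_n$ has an uncountable thin subset if and only if $q_n<t$.
\end{proposition}

\begin{proof}
If $q_n<t$, then $W_t$ contains a $\bP_n$-generic filter, and Lemma~\ref{switch}(b) applies.

Let $t<q_n$, and suppose that $r\in\bS^t_\theta$ forces $\dot Y$ to be an uncountable thin subset of $X_n$. Working in $L$, choose conditions $r_\alpha\leq r$ in $\bS^t_\theta$, a strictly increasing sequence $(a_\alpha:\alpha<\omega_1)$ in $X_n$, and finite sets $E_\alpha$ such that
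\[
r_\alpha\Vdash a_\alpha\in\dot Y\ \text{ and }\ m_\alpha\cap[\dot Y]^2=E_\alpha.
\]
Since $\bS^t_\theta\subseteq\bB_\theta$, Theorem~\ref{coherence} applies to the frame $(\{a_\alpha\}:\alpha<\omega_1)$. It gives a frame $(u_\alpha:\alpha\in I)$ such that $r_\alpha,r_\beta,r_\gamma$ have a common strengthening for every good triple. By restricting to levels at most $t$, we may take this strengthening in $\bS^t_\theta$.

For $\alpha<\beta$ in $I$, call $\{a_\alpha,a_\beta\}$ \emph{clean} if it is an edge of $K$ and the only edge joining $u_\alpha$ to $u_\beta$. For each $i<\omega$, uncountably many $\alpha\in I$ have the same $x_{a_\alpha}\res i$. By Lemma~\ref{graph}, there are therefore clean edges $e$ with $\Delta(e)\geq i$ above any given countable ordinal. It follows that there is an infinite shrinking matching $m$ consisting of clean edges.

By Lemma~\ref{matchings}, choose $\gamma\in I$ above all the indices involved in $m$, with $m\cap m_\gamma$ infinite. Take $\{a_\alpha,a_\beta\}\in(m\cap m_\gamma)\setminus E_\gamma$, where $\alpha<\beta$. The triple $\alpha<\beta<\gamma$ is good. A common strengthening of $r_\alpha,r_\beta,r_\gamma$ forces
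\[
\{a_\alpha,a_\beta\}\in m_\gamma\cap[\dot Y]^2=E_\gamma,
\]
which is a contradiction.
\end{proof}

\subsection{A spectrum that is not a rigid spectrum}

\begin{lemma}\label{sentence}
There is a $\Sigma^1_2$ sentence $\Phi$ such that, in every cardinal-preserving forcing extension of $L$,
\[
\Spec(\Phi)=\{\aleph_{n+1}:X_n\text{ has no uncountable thin subset}\}.
\]
\end{lemma}

\begin{proof}
Recall that there is a first-order sentence whose well-founded models are, up to isomorphism, exactly the $L_\zeta$ with $\zeta>\omega$ a limit ordinal. Let $\Phi$ say of a set $A$ that there are a model $\mathcal N$ of this sentence with universe $A$, a natural number $n$ of $\mathcal N$ for which $\omega_{n+1}^{\mathcal N}$ exists, and a bijection between $A$ and the members of $\omega_{n+1}^{\mathcal N}$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\mathcal N$ is well-founded.
\item For $i\leq n+1$, no function on $A$ maps the members of a smaller ordinal of $\mathcal N$ onto the members of $\omega_i^{\mathcal N}$.
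\item No subset of $A$ is an unbounded thin subset of $X_n$, where $\omega_1$, $X_n$ and the $m_\gamma$ are as defined in $\mathcal N$.
\end{enumerate}
Each clause is $\Pi^1_1$. In (iii), finiteness of $m_\gamma\cap[Y]^2$ is expressed by saying that it is contained in a finite set of $\mathcal N$. Thus $\Phi$ is $\Sigma^1_2$.

By (i) and (ii), $\mathcal N$ is isomorphic to some $L_\zeta$ that computes $\omega_i$ correctly for $i\leq n+1$. Hence $|A|=\aleph_{n+1}$. Since $(m_\gamma:\gamma<\omega_1)$ is definable over $L_{\omega_1}$, clause (iii) has its intended meaning. Conversely, if $X_n$ has no uncountable thin subset, then $L_{\omega_{n+1}+\omega}$ witnesses that $\aleph_{n+1}$ satisfies $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{thin-levels} and Lemma~\ref{sentence},
\[
\Spec(\Phi)^{W_t}=\{\aleph_{n+1}:q_n>t\}
\]
for every irrational $t\in L$. Work in $W$. Say that $\psi$ \emph{fits} $t$ if, in $W_t$, the classes $\RS(\psi)$ and $\Spec(\Phi)$ agree at $\aleph_{n+1}$ for all but finitely many $n$.

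Suppose that $\psi$ fits both $t$ and $t'$, where $t<t'$. There are infinitely many $n$ with $t<q_n<t'$. Choose one such that the two classes agree at $\aleph_{n+1}$ in both $W_t$ and $W_{t'}$. As $q_n>t$, in $W_t$ there is a rigid model $\mathcal M$ of $\psi$ of cardinality $\aleph_{n+1}$. By Theorem~\ref{transfer}, $\mathcal M$ is rigid in $W$, and hence in $W_{t'}$. So $\aleph_{n+1}\in\Spec(\Phi)^{W_{t'}}$, which contradicts $q_n<t'$.

Thus each sentence fits at most one $t$. Up to renaming of symbols there are countably many sentences, whereas the irrationals of $L$ remain uncountable in $W$. Choose $t$ that no sentence fits. Then $W_t$ is a ccc extension of $L$ in which (1) holds.

For (2), the poset $\bS^t_\theta$ is ccc and has size at most $\theta$, so $2^{\aleph_0}\leq\aleph_{\omega+1}$ in $W_t$. If $\mathfrak b$ were less than $\aleph_\omega$ in $W_t$, Theorem B would supply a sentence that fits $t$. As $\mathfrak b$ is regular, it follows that $\mathfrak b=2^{\aleph_0}=\aleph_{\omega+1}$ in $W_t$.
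\end{proof}

\begin{remark}\label{recursive}
The last argument applies to any countable collection of countable theories in $L$. In particular, $t$ can be chosen so that Theorem A(1) holds for all recursively axiomatized theories in place of single sentences.
\end{remark}

\section{Questions}\label{sec:questions}

Theorem A shows that the hypothesis $\mathfrak b\leq\lambda$ cannot be dropped from Theorem B. We do not know whether the covering hypothesis is needed.

\medskip
\noindent\textbf{Question 1.} Does $\ZFC$ prove that every $\Sigma^1_2$ spectrum agrees with some rigid spectrum at all $\lambda\geq\mathfrak b$?

\medskip
The counting argument behind Remark~\ref{recursive} does not cover arbitrary countable theories, since the axioms of such a theory can encode the index $t$.

\medskip
\noindent\textbf{Question 2.} Does $\ZFC$ prove that every $\Sigma^1_2$ spectrum is the class of uncountable cardinalities of the rigid models of some countable first-order theory?

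\end{document}
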